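\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\E{{\mathbb E}\,}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\sA{{\cal A}}
\def\sF{{\cal F}}
\def\sU{{\cal U}}
\def\sV{{\cal V}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of the escape rate of the most visited site}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bass proved that for every $\gamma>1$ the most visited sites of a
one-dimensional Brownian motion at time $t$ are eventually farther than
$\sqrt t/(\log t)^\gamma$ from the origin, and that the same is true of
simple random walk. We give a simpler proof. Its main step follows the local
time at one well chosen site, and needs only the Ray--Knight theorem,
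optional stopping, and Doob's inequality. We also include a short proof of the
theorem of Lifshits and Shi that the conclusion fails for $\gamma\le 1$.

\vskip.2cm
\noindent\emph{Subject Classification: Primary 60J55; Secondary 60J65, 60G50}
\end{abstract}

\section{Introduction}\label{S:intro}

Consider a simple random walk $S_n$ on $\Z$ started at $0$. A site is called
most visited, or favorite, at time $n$ if no other site has received more
visits by that time. Such sites were first studied by Erd\H os and
R\'ev\'esz \cite{ER} and by Bass and Griffin \cite{BG}. Writing $U_n$ for any
one of them, Bass and Griffin showed that
\begin{equation}\label{intro-rw}
\liminf_{n\to\infty}\frac{|U_n|}{\sqrt n/(\log n)^\gamma}
\end{equation}
is almost surely infinite when $\gamma>11$ and zero when $\gamma<1$.

For a Brownian motion with local times $L^z_t$, a most visited site at time $t$
is a point $V_t$ at which $z\mapsto L^z_t$ attains its maximum $L^*_t$. The same
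two statements were proved in \cite{BG} for
\begin{equation}\label{intro-bm}
\liminf_{t\to\infty}\frac{|V_t|}{\sqrt t/(\log t)^\gamma}.
\end{equation}
In the Brownian case the exponent $11$ was lowered to $9$ by Bass, Eisenbaum,
and Shi \cite{BES}, and then to $3$ by Marcus and Rosen \cite{MR}. Lifshits and
Shi \cite{LS} proved that \eqref{intro-rw} and \eqref{intro-bm} vanish at
$\gamma=1$. They also stated that both are infinite for all $\gamma>1$, but that
part of their argument has a gap; see \cite[Section 2]{Bass}. The statement was
proved by Bass \cite{Bass}, and we know of no other proof. For related problems
see the survey \cite{ST}, and for favorite edges see \cite{Hao}.

Our purpose is to simplify the proof of Bass's theorem. Let $T_u$ be the
inverse local time at $0$. The difficulty is to show that, outside an event
of probability about $\delta^2$, the gap $L^*_{T_u}-u$ is at least $\delta$
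\emph{simultaneously} for all $u\in[1,2]$. We keep the outline of
\cite{Bass}: cut $[1,2]$ into short intervals, show that at the start of each one
the local time profile crosses a square root boundary, and use the independence
of the two half-lines to square the probability of failure. We carry it out
differently in three places.

First, in \cite{Bass} the local time added during a short interval is controlled
along the whole boundary, by a grid in $u$, a dyadic decomposition in $z$, and a
large deviation estimate for squared Bessel processes. We look only at one site
$Z$ where the boundary is crossed. Given the past, $L^Z_{T_u}-u$ is a martingale
in $u$, so a single use of Doob's inequality handles all $u$ in the interval.

Second, the boundary crossing estimate in \cite{Bass} rests on a theorem of
Novikov \cite{Nov1}, transferred to squared Bessel processes by Girsanov's
theorem and H\"older's inequality. We prove a crossing estimate directly, by
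optional stopping, and it loses nothing in the power of $\delta$.

Third, we pass to fixed times by the occupation formula and the ordinary law of
the iterated logarithm, without Kesten's laws for local time.

The tools in the second step are old. Optional stopping is a standard approach
to moving boundaries; see \cite{Nov2} and \cite{DW}. The tail bound
\eqref{tail} below is the usual proof of the weak type inequality for quadratic
variation, an inequality that goes back to Burkholder \cite{Burk}. Comparing
$L^*_{T_u}$ with $u$, and reaching the random walk by strong approximation,
are ideas of \cite{BG}.

The theorems and the standard facts we need are stated in
Section~\ref{S:prelim}. Section~\ref{S:se} proves three estimates,
Section~\ref{S:glt} bounds the gap at the times $T_u$, and Sections~\ref{S:ft}
and~\ref{S:rw} deduce the results for $\gamma>1$. The case $\gamma\le1$ is
quoted from \cite{LS} in \cite{Bass}; to make our account complete we prove it
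in Section~\ref{S:crit}.

\section{Preliminaries}\label{S:prelim}

Throughout, $W$ is a standard Brownian motion started at $0$, with filtration
$\{\sF_t\}$ and jointly continuous occupation densities $L^z_t$. Put
$$L^*_t=\sup_{z\in\R}L^z_t,\qquad \sV_t=\{z:L^z_t=L^*_t\},$$
and let $V^s_t$ and $V^\ell_t$ be the smallest and largest values of $|z|$ for
$z\in\sV_t$.

\begin{theorem}\label{T-bm}
With probability one,
\begin{align*}
&(1)\quad \liminf_{t\to\infty}\frac{V^s_t}{\sqrt t/(\log t)^\gamma}=\infty
\quad\text{for }\gamma>1;\\
&(2)\quad \liminf_{t\to\infty}\frac{V^\ell_t}{\sqrt t/(\log t)^\gamma}=0
\quad\text{for }\gamma\le1.
\end{align*}
\end{theorem}

For the walk, put $N^j_n=\#\{0\le i\le n:S_i=j\}$, $N^*_n=\max_jN^j_n$, and
$\sU_n=\{j:N^j_n=N^*_n\}$. Let $U^s_n$ and $U^\ell_n$ be the smallest and largest
values of $|j|$ for $j\in\sU_n$.

\begin{theorem}\label{T-rw}
With probability one,
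\begin{align*}
&(1)\quad \liminf_{n\to\infty}\frac{U^s_n}{\sqrt n/(\log n)^\gamma}=\infty
\quad\text{for }\gamma>1;\\
&(2)\quad \liminf_{n\to\infty}\frac{U^\ell_n}{\sqrt n/(\log n)^\gamma}=0
\quad\text{for }\gamma\le1.
\end{align*}
\end{theorem}

We shall treat the two theorems together by working with the set of nearly
most visited sites,
$$\sA_t=\{z:L^z_t\ge L^*_t-t^{1/3}\}\supset\sV_t.$$

By a $BES(0)^2$ we mean a nonnegative solution of $dX_x=2\sqrt{X_x}\,dB_x$,
where $B$ is a Brownian motion. We write $\P^r$ for its law when $X_0=r$. It is a
continuous martingale with $d\langle X\rangle_x=4X_x\,dx$, and it is eventually
absorbed at $0$. In particular the gambler's ruin formula applies to it. Its
Laplace transform is
\begin{equation}\label{laplace}
{\mathbb E}^r e^{-\mu X_x}=\exp\Big(-\frac{\mu r}{1+2\mu x}\Big),\qquad \mu\ge0.
\end{equation}
These facts, and the next theorem, can be found in \cite[Chapter XI]{RY}.

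Let $T_r=\inf\{t\ge0:L^0_t\ge r\}$. This is left continuous in $r$, and
$T_u\le t$ when $u=L^0_t$.

\begin{theorem}[Ray--Knight]\label{T-rk}
For $r>0$, the processes $(L^x_{T_r})_{x\ge0}$ and $(L^{-x}_{T_r})_{x\ge0}$ are
independent, and each has law $\P^r$.
\end{theorem}

Since $W_{T_r}=0$, the strong Markov property shows that for each $r$
\begin{equation}\label{markov}
\big(L^z_{T_{r+s}}-L^z_{T_r}\big)_{z\in\R,\,s\ge0}
\text{ is a copy of }\big(L^z_{T_s}\big)_{z\in\R,\,s\ge0}
\text{ independent of }\sF_{T_r}.
\end{equation}
By scaling, for $r>0$ the field $r^{-1}L^{rz}_{r^2t}$ has the law of $L^z_t$, and
$r^{-1}L^{rz}_{T_{ru}}$ has the law of $L^z_{T_u}$. Recall also that $L^0_t$ has
the law of $|W_t|$. We write $[t]$ for the integer part of $t$, and $c,c_1,c_2$
for positive constants; $c$ may differ from one occurrence to the next.

\section{Some estimates}\label{S:se}

The first estimate is a form of the classical H\"older continuity of local time.

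\begin{proposition}\label{P-mod}
Let $0<\eps<1/2$. Almost surely, for all large $t$ and all $x,y$ with
$|x-y|\le\sqrt t$,
$$|L^x_t-L^y_t|\le \sqrt t\,(\log t)^\eps\Big(\frac{|x-y|}{\sqrt t}\Big)^{1/2-\eps}.$$
\end{proposition}

\begin{proof}
Let $\alpha=1/2-\eps$ and
$$H=\sup\big\{|L^x_t-L^y_t|/|x-y|^\alpha:\ t\le1,\ 0<|x-y|\le1\big\}.$$
We recall why $H$ has moments of all orders. For $x<y\le x+2$, Tanaka's formula
gives
$$|L^x_t-L^y_t|\le2(y-x)+2\Big|\int_0^t1_{(x,y]}(W_s)\,dW_s\Big|.$$
The stochastic integral has quadratic variation $\int_x^yL^z_1\,dz$ at time $1$,
and each $L^z_1$ is stochastically smaller than $L^0_1$. So the
Burkholder--Davis--Gundy inequality gives
$\E\sup_{t\le1}|L^x_t-L^y_t|^p\le c(y-x)^{p/2}$ for each $p\ge2$. For $j\in\Z$,
define $H_j$ like $H$ but with $x,y\in[j,j+2]$. By Kolmogorov's criterion
\cite[Theorem I.2.1]{RY}, every moment of $H_j$ is bounded uniformly in $j$.
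As $H_j=0$ unless $W$ visits $[j,j+2]$ by time $1$, the Cauchy--Schwarz
inequality gives
$$\E H^p\le\sum_j\E H_j^p\le
c\sum_j\P\big(\sup_{s\le1}|W_s|\ge|j|-2\big)^{1/2}<\infty.$$

Now let $H^{(n)}$ be the variable $H$ computed for the Brownian motion
$2^{-n/2}W_{2^nt}$. By Markov's inequality and the Borel--Cantelli lemma,
$H^{(n)}\le n^{\eps/2}$ for large $n$. For $2^{n-1}\le t\le2^n$ and
$|x-y|\le\sqrt t$ we then have
$$|L^x_t-L^y_t|\le n^{\eps/2}\,2^{n(1-\alpha)/2}|x-y|^\alpha
\le c(\log t)^{\eps/2}\,t^{(1-\alpha)/2}|x-y|^\alpha,$$
which is enough.
\end{proof}

Next we show that a $BES(0)^2$ is very likely to cross a flat enough square root
boundary.

\begin{proposition}\label{P-cross}
Let $0<\delta\le1/e$ and $\beta=1/(8\log(1/\delta))$. Then
$$\P^1\big(X_x<1+\delta+\beta\sqrt x\ \text{ for all }x\ge0\big)\le20\delta.$$
\end{proposition}

\begin{proof}
Let
$$\tau=\tfrac14\wedge\inf\{x:X_x\ge1+\delta+\beta\sqrt x\},\qquad
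M_x=X_{x\wedge\tau}-1,\qquad m=\E|M_\tau|.$$
We bound $m$ in terms of $\tau$, and then $\tau$ in terms of $m$. Since $M$ is a
bounded martingale with mean zero,
\begin{equation}\label{mean}
m=2\,\E M_\tau^+\le2\delta+2\beta\,\E\sqrt\tau.
\end{equation}

Fix $0<y\le1/2$ and let $\sigma=\tau\wedge\inf\{x:|M_x|\ge y\}$. Optional
stopping gives $\E|M_\sigma|\le m$, so $\P(\sigma<\tau)\le m/y$. Also $X\ge1/2$ on
$[0,\sigma]$, so
$$2\,\E\sigma\le\E\langle M\rangle_\sigma=\E M_\sigma^2\le y\,\E|M_\sigma|\le ym.$$
Therefore
\begin{equation}\label{tail}
\P(\tau\ge y^2)\le\P(\sigma<\tau)+\P(\sigma\ge y^2)\le\frac{2m}y.
\end{equation}

Integrating \eqref{tail} over $\delta\le y\le1/2$, we get
$\E\sqrt\tau\le\delta+2m\log(1/\delta)$. By the choice of $\beta$, \eqref{mean} now
reads $m\le2(1+\beta)\delta+m/2$, whence $m\le5\delta$. On the event in the
statement $\tau=1/4$, and \eqref{tail} with $y=1/2$ shows that this has
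probability at most $20\delta$.
\end{proof}

The last estimate says that the local time at a fixed site does not lag far behind
the local time at $0$.

\begin{proposition}\label{P-lag}
For $z\ne0$ and $\beta,\eta>0$,
$$\P\Big(\sup_{s\le\eta}\,(s-L^z_{T_s})>\beta\sqrt{|z|}\Big)\le e^{-\beta^2/(8\eta)}.$$
\end{proposition}

\begin{proof}
By \eqref{markov} and Theorem~\ref{T-rk}, the process $s-L^z_{T_s}$ has
independent increments of mean zero, so it is a martingale. By \eqref{laplace},
for $\mu>0$,
$$\E e^{\mu(\eta-L^z_{T_\eta})}
=\exp\Big(\mu\eta-\frac{\mu\eta}{1+2\mu|z|}\Big)\le e^{2\mu^2|z|\eta}.$$
By left continuity the supremum may be taken over rational $s$, and Doob's
inequality bounds the probability by $\exp(2\mu^2|z|\eta-\mu\beta\sqrt{|z|})$.
Take $\mu=\beta/(4\eta\sqrt{|z|})$.
\end{proof}

\section{Growth of local times}\label{S:glt}

The bound in Proposition~\ref{P-lag} does not depend on $z$. This lets us apply
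it at whichever site Proposition~\ref{P-cross} provides.

\begin{proposition}\label{P-key}
Let $0<\delta\le1/e$ and $\eta=2^{-10}(\log(1/\delta))^{-3}$. For every $r>0$,
$$\P\big(L^*_{T_u}-u<\delta r\ \text{ for some }u\in[r,(1+\eta)r]\big)\le401\delta^2.$$
\end{proposition}

\begin{proof}
By scaling we may take $r=1$. Let $\beta=1/(8\log(1/\delta))$ and consider the
closed set
$$\Gamma=\big\{z\in\R:L^z_{T_1}\ge1+\delta+\beta\sqrt{|z|}\big\},$$
which does not contain $0$. By Proposition~\ref{P-cross} and the independence of
the two half-lines in Theorem~\ref{T-rk}, $\P(\Gamma=\emptyset)\le(20\delta)^2$.

When $\Gamma\neq\emptyset$, let $Z$ be its point nearest to $0$, taking the
positive one in case of a tie. Then $Z$ is $\sF_{T_1}$-measurable. If
$L^*_{T_{1+s}}<1+s+\delta$ for some $s\in[0,\eta]$, then for this $s$
$$s-\big(L^Z_{T_{1+s}}-L^Z_{T_1}\big)>L^Z_{T_1}-1-\delta\ge\beta\sqrt{|Z|}.$$
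By \eqref{markov} and Proposition~\ref{P-lag}, the conditional probability given
$\sF_{T_1}$ that such an $s$ exists is at most $e^{-\beta^2/(8\eta)}=\delta^2$.
\end{proof}

\begin{theorem}\label{T-random}
Let $b>1/2$. Almost surely, $L^*_{T_u}-u\ge u/(\log u)^b$ for all large $u$.
\end{theorem}

\begin{proof}
For large $k$ let $\delta=e\,k^{-b}$, with $\eta$ as in Proposition~\ref{P-key}.
Cover $[e^k,e^{k+1}]$ by at most $3/\eta$ intervals $[r,(1+\eta)r]$ with
$r\ge e^k$. For $u\in[e^k,e^{k+1}]$ and any such $r$ we have
$u/(\log u)^b\le\delta r$. So the probability that the asserted inequality fails
somewhere in $[e^k,e^{k+1}]$ is at most
$$c\,\delta^2/\eta\le c\,k^{-2b}(\log k)^3.$$
This is summable, and the Borel--Cantelli lemma applies.
\end{proof}

\section{From random times to fixed times}\label{S:ft}

\begin{proposition}\label{P-fixed}
Let $b>1/2$. Almost surely, $L^*_t-L^0_t\ge\sqrt t/(\log t)^b$ for all large $t$.
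\end{proposition}

\begin{proof}
Fix $a\in(1/2,b)$. The function $\varphi(u)=u/(\log u)^a$ is increasing for large
$u$. Put $v=\sqrt t/\log\log t$. Since
$$t=\int L^z_t\,dz\le2L^*_t\,\sup_{s\le t}|W_s|,$$
the law of the iterated logarithm for $W$ shows that $L^*_t\ge2v$ for large $t$.
Let $u=L^0_t$. If $u\le v$, then $L^*_t-u\ge v\ge\varphi(v)$. If $u>v$, then
Theorem~\ref{T-random} gives
$L^*_t-u\ge L^*_{T_u}-u\ge\varphi(u)\ge\varphi(v)$. Finally,
$\varphi(v)\ge\sqrt t/(\log t)^b$ for large $t$.
\end{proof}

\begin{theorem}\label{T-far}
Let $\gamma>1$. Almost surely, for all large $t$, every $z\in\sA_t$ satisfies
$|z|>\sqrt t/(\log t)^\gamma$.
\end{theorem}

\begin{proof}
Choose $\eps\in(0,1/2)$ so small that $\theta=\gamma(1/2-\eps)-\eps>1/2$, and
choose $b\in(1/2,\theta)$. For large $t$ and all $|z|\le\sqrt t/(\log t)^\gamma$,
Propositions~\ref{P-fixed} and~\ref{P-mod} give
$$L^*_t-L^z_t\ge(L^*_t-L^0_t)-|L^z_t-L^0_t|
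\ge\frac{\sqrt t}{(\log t)^b}-\frac{\sqrt t}{(\log t)^\theta}>t^{1/3}.$$
Thus $z\notin\sA_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-bm}(1)]
Apply Theorem~\ref{T-far} with an exponent strictly between $1$ and $\gamma$, and
recall that $\sV_t\subset\sA_t$.
\end{proof}

\section{Random walks}\label{S:rw}

R\'ev\'esz \cite{Rev} proved that $S$ and $W$ can be constructed on one
probability space so that, for every $\eps>0$,
\begin{equation}\label{revesz}
\sup_{j\in\Z}|L^j_n-N^j_n|=o(n^{1/4+\eps}),\qquad\text{a.s.}
\end{equation}
From now on we use this construction.

\begin{proof}[Proof of Theorem~\ref{T-rw}(1)]
Proposition~\ref{P-mod} with $\eps=1/12$ shows that
$\sup_z|L^z_t-L^{[z]}_t|=o(t^{1/3})$. For $n=[t]$ we have
$L^j_n\le L^j_t\le L^j_{n+1}$ and $0\le N^j_{n+1}-N^j_n\le1$. Hence, by
\eqref{revesz},
$$D_t=\sup_{z\in\R}\big|L^z_t-N^{[z]}_{[t]}\big|=o(t^{1/3}),\qquad\text{a.s.}$$
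If $j\in\sU_{[t]}$, then $L^j_t\ge N^*_{[t]}-D_t\ge L^*_t-2D_t$. So almost surely
\begin{equation}\label{incl}
\sU_{[t]}\subset\sA_t\qquad\text{for all large }t.
\end{equation}
Theorem~\ref{T-far}, with an exponent strictly between $1$ and $\gamma$,
finishes the proof.
\end{proof}

\section{The case $\gamma\le1$}\label{S:crit}

The results of this section are not used above. Part (2) of the two theorems is
due to Lifshits and Shi \cite{LS}, and we follow their plan of using independent
increments of local time along a very sparse sequence of times $T_{r_k}$.

\begin{proposition}\label{P-low}
There are $c_1,c_2>0$ such that, for all small $\delta$, the event
\begin{equation}\label{peak}
X_{\delta^2}\ge1+2\delta,\qquad \sup_{x\ge2\delta^2}X_x\le1+\delta,\qquad
\int_0^\infty X_x\,dx\ge c_1
\end{equation}
has $\P^1$-probability at least $c_2\delta$.
\end{proposition}

\begin{proof}
We have $\E(\sqrt{X_v}-1)^2\le\E(X_v-1)^2=4v$, so
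$X_x-1-2B_x=2\int_0^x(\sqrt{X_v}-1)\,dB_v$ has second moment at most $8x^2$.
Hence, as $\delta\to0$,
$$\P^1\big(X_{\delta^2}\ge1+2\delta,\ \tfrac12\le X_{2\delta^2}\le1\big)
\longrightarrow\P(B_1\ge1,\ B_2\le0)>0.$$
From any $y\in[1/2,1]$, the process reaches $1/2$ before $1+\delta$ with
probability $(1+\delta-y)/(1/2+\delta)\ge\delta$. From $1/2$ it stays below $1$
forever with probability $1/2$, and its integral is almost surely positive. So for
small enough $c_1$, with probability at least $1/4$ it stays below $1$ and has
integral at least $c_1$. The strong Markov property lets us multiply the three
bounds.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T-bm}(2) and~\ref{T-rw}(2)]
For large $k$ let
$$r_k=(k!)^4,\qquad d_k=r_k-r_{k-1},\qquad t_k=T_{r_k},\qquad
\delta_k^2=\frac1{k\log k\,\log\log k}.$$
Let $E_k$ be the event that both processes
$$x\mapsto d_k^{-1}\big(L^{\pm d_kx}_{t_k}-L^{\pm d_kx}_{t_{k-1}}\big),\qquad x\ge0,$$
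satisfy \eqref{peak} with $\delta=\delta_k$. By \eqref{markov}, scaling, and
Theorem~\ref{T-rk}, the $E_k$ are independent and $\P(E_k)\ge c_2^2\delta_k^2$.
Since $\sum\delta_k^2=\infty$, infinitely many of them occur, almost surely.

The gambler's ruin formula gives $\P(L^*_{T_r}>k^2r)\le2k^{-2}$. Also
$\P(T_r>k^4r^2)=\P(|W_1|<k^{-2})\le k^{-2}$. So almost surely, for large $k$,
$$L^*_{t_{k-1}}\le k^2r_{k-1}=r_k/k^2,\qquad t_k\le k^4r_k^2.$$
As $\delta_kd_k\ge r_k/(2k)$, it follows that
$L^*_{t_{k-1}}+t_k^{1/3}<\delta_kd_k$ for large $k$.

Take such a $k$ for which $E_k$ occurs. If $|z|\ge2\delta_k^2d_k$, then
$$L^z_{t_k}\le(1+\delta_k)d_k+L^*_{t_{k-1}}<(1+2\delta_k)d_k-t_k^{1/3}
\le L^*_{t_k}-t_k^{1/3},$$
so $z\notin\sA_{t_k}$. Moreover $t_k=\int L^z_{t_k}\,dz\ge c_1d_k^2$ and
$\log t_k\le c\,k\log k$. Therefore
$$\frac{\sup\{|z|:z\in\sA_{t_k}\}}{\sqrt{t_k}/\log t_k}
\le c\,\delta_k^2\,k\log k=\frac c{\log\log k}.$$
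The set $\sA_{t_k}$ contains $\sV_{t_k}$, and by \eqref{incl} it contains
$\sU_{[t_k]}$. This proves both statements for $\gamma=1$, and hence for all
$\gamma\le1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass} R.~F. Bass, The rate of escape of the most visited site of Brownian
motion. \emph{Electron. J. Probab.} \textbf{28} (2023), no.~20, 1--12;
arXiv:1303.2040.

\bibitem{BES} R.~F. Bass, N. Eisenbaum, and Z. Shi, The most visited sites of
symmetric stable processes. \emph{Probab. Theory Related Fields} \textbf{116}
(2000), 391--404.

\bibitem{BG} R.~F. Bass and P.~S. Griffin, The most visited site of Brownian motion
and simple random walk. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{70} (1985),
417--436.

\bibitem{Burk} D.~L. Burkholder, Martingale transforms. \emph{Ann. Math. Statist.}
\textbf{37} (1966), 1494--1504.

\bibitem{DW} D. Denisov and V. Wachtel, Fluctuations of discrete-time random walks.
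arXiv:2602.18081.

\bibitem{ER} P. Erd\H os and P. R\'ev\'esz, On the favourite points of a random walk.
In \emph{Mathematical Structures--Computational Mathematics--Mathematical
Modelling} \textbf{2}, Sofia, 1984, 152--157.

\bibitem{Hao} C.-X. Hao, The escape rate of favorite edges of simple random walk.
arXiv:2303.13210.

\bibitem{LS} M.~A. Lifshits and Z. Shi, The escape rate of favorite sites of simple
random walk and Brownian motion. \emph{Ann. Probab.} \textbf{32} (2004), 129--152.

\bibitem{MR} M.~B. Marcus and J. Rosen, \emph{Markov Processes, Gaussian Processes,
and Local Times}. Cambridge Univ. Press, Cambridge, 2006.

\bibitem{Nov1} A.~A. Novikov, On estimates and the asymptotic behavior of nonexit
probabilities of a Wiener process to a moving boundary. \emph{Math. USSR Sbornik}
\textbf{38} (1981), 495--505.

\bibitem{Nov2} A.~A. Novikov, A martingale approach to first passage problems and a
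new condition for Wald's identity. In \emph{Stochastic Differential Systems},
Lecture Notes in Control and Inform. Sci. \textbf{36}, Springer, Berlin, 1981,
146--156.

\bibitem{Rev} P. R\'ev\'esz, Local time and invariance. In \emph{Analytical Methods
in Probability Theory}, Lecture Notes in Math. \textbf{861}, Springer, Berlin,
1981, 128--145.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion},
3rd ed. Springer, Berlin, 1999.

\bibitem{ST} Z. Shi and B. T\'oth, Favourite sites of simple random walk.
\emph{Period. Math. Hungar.} \textbf{41} (2000), 237--249.

\end{thebibliography}

\end{document}
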